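# Wall-crossing and the factorisation of a $p$-adic $L$-function for $\mathrm{GSp}_4\times\mathrm{GL}_2\times\mathrm{GL}_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a four-variable $p$-adic $L$-function for Hida families on $\mathrm{GSp}_4\times\mathrm{GL}_2\times\mathrm{GL}_2$, which interpolates Gross–Prasad periods on a Zariski-dense subset of region (d). We prove that it is the Perrin-Riou logarithm of the diagonal class of region (e). We deduce the factorisation conjectured by Büyükboduk, Rivero and Sakamoto, formulated in terms of periods. On the diagonal, the function is the product of a degree-12 function, which interpolates Fourier–Jacobi periods, and the logarithm of a Selmer class, which interpolates arithmetic theta lifts.

## 1. Introduction

A $p$-adic $L$-function built from automorphic periods can be evaluated at classical weights where the global sign is $-1$ and the periods vanish. For toric periods, Bertolini, Darmon and Prasanna [BDP] identified these values with logarithms of generalised Heegner cycles. Darmon–Rotger [DR] and Bertolini–Seveso–Venerucci [BSV] proved the analogue for triple products. The *wall-crossing principle* predicts such a formula at every wall between two Gan–Gross–Prasad (GGP) regions.

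### 1.1. Applications to Artin formalism

Let $\underline\Pi$ and $\underline\sigma$ be Hida families on $\mathrm{GSp}_4$ and $\mathrm{GL}_2$. Loeffler and Zerbes [LZ] attach to $\underline\Pi\times\underline\sigma\times\underline\sigma^c$ a family of cycles in their region (e). They predict a $p$-adic $L$-function in the adjacent region (d), and a reciprocity law between the two.

On the diagonal, where the two $\mathrm{GL}_2$-variables agree, the degree-16 motive splits into summands of degrees 12 and 4. When $\underline\Pi$ has sign $-1$, Büyükboduk, Rivero and Sakamoto [BRS, Conjecture 2.9] predict that
$$L_p(16d)^2\big|_{\rm diag}=\mathcal C_d\cdot L_p(12e)\cdot \mathrm{Log}_c(\mathrm{LF}^\dagger_{\underline\Pi}).\tag{1.1}$$
Here $\mathrm{LF}^\dagger_{\underline\Pi}$ is the Lemma–Flach class, and $\mathcal C_d$ depends only on $\underline\Pi$. Region (d) does not meet the diagonal, so (1.1) does not follow from interpolation.

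Both $p$-adic $L$-functions in (1.1) are conjectural in [BRS]. That paper proves an analogue for Selmer complexes, and treats Yoshida lifts assuming an extension of the Gross–Kudla conjecture. We work with the analytic objects, for non-endoscopic $\underline\Pi$.

### 1.2. The setting of this paper

Let $R_\Pi$ and $R_\sigma$ be the coefficient rings of the families. Put
$$R_4=R_\Pi\widehat\otimes R_\sigma\widehat\otimes R_\sigma,\qquad R_3=R_\Pi\widehat\otimes R_\sigma .$$
A classical point $x=(P,Q_1,Q_2)$ has weights $(k_1,k_2,c_1,c_2)$, with $k_1\ge k_2\ge3$, $c_i\geq2$, and $k_1-k_2$, $c_1-c_2$ even. Its characters at $p$ may be wildly ramified.

We call $x$ *minimal* if its weights are $(3,3,2,2)$. We call it an *edge point* if
$$c_2-c_1=k_1-k_2+2,\qquad c_1+c_2\le k_1+k_2-4 .$$
Minimal points lie in region (e), and edge points lie in region (d). Both sets are Zariski dense, because the characters at $p$ vary.

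We fix tame test vectors (Definition 2.1). Let $H=\mathrm{SO}_4$, embedded diagonally in $\mathrm{SO}_5\times\mathrm{SO}_4$. The construction involves a denominator $\mathbf d\in R_4$, which is a non-zero-divisor in both $R_4$ and $R_3$. *All points considered are assumed to satisfy $\mathbf d(x)\ne0$.*

### 1.3. Main results

Let $\kappa$ be the diagonal class of §2.3. To an edge point $x$ we attach in §4.1 a cusp form $\phi_x$ in the corresponding automorphic representation of $\mathrm{SO}_5\times\mathrm{SO}_4$.

**Theorem A.** *There is a unique $L_p^{(d)}\in R_4[1/\mathbf d]$ such that*
$$L_p^{(d)}(x)=\int_{H(\mathbb Q)\backslash H(\mathbb A)}\phi_x(h)\,dh$$
*at every edge point $x$. Moreover, $L_p^{(d)}=\pm\mathrm{Log}_{d/e}(\kappa)$.*

Here and in §§3–4, an unspecified sign $\pm$ depends only on conventions.

Let $T_\Pi$ be the self-dual spin representation of $\underline\Pi$. If $P$ has weight $(3,3)$, the special curves on the Siegel threefold give a class $\Theta_P\in H^1(\mathbb Q,T_{\Pi,P})$, the arithmetic theta lift. If $(P,Q,Q)$ is minimal, the test vectors give a Fourier–Jacobi period $\mathrm{FJ}(P,Q)$ on $\mathrm{Mp}_4\times\mathrm{SL}_2$. This is the GGP period for $L(\frac12,\Pi_P\times\mathrm{ad}^0\sigma_Q)$. Both are defined in §5.

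**Theorem B.** *Suppose that $\varepsilon(\underline\Pi)=-1$. There exist $L_p^{(e)}\in R_3[1/\mathbf d]$ and a class $z$ in the Greenberg Selmer group of $T_\Pi$ such that*
$$L_p^{(d)}\big|_{\rm diag}=L_p^{(e)}\cdot\mathrm{Log}_c(z),\tag{1.2}$$
*and such that, at every minimal point $(P,Q,Q)$,*
$$L_p^{(e)}(P,Q)\cdot z(P)=\mathrm{FJ}(P,Q)\cdot\Theta_P.\tag{1.3}$$
*Suppose in addition that $L_p^{(d)}|_{\rm diag}\neq0$. Then for $P$ of weight $(3,3)$ outside a proper closed subset there is $\Omega_P\ne0$, independent of $Q$, with*
$$\Theta_P=\Omega_P\,z(P),\qquad L_p^{(e)}(P,Q)=\Omega_P\,\mathrm{FJ}(P,Q).$$

Squaring (1.2) gives (1.1) with $L_p(12e)=(L_p^{(e)})^2$, and with $\mathrm{Log}_c(z)^2$ in place of $\mathcal C_d\,\mathrm{Log}_c(\mathrm{LF}^\dagger_{\underline\Pi})$. The constant $\Omega_P$ plays the role of the $p$-adic period in [BRS, Conjecture 2.7].

**Remark 1.1.** These theorems fall short of the conjectures of [BRS] in the following respects.

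1. We interpolate periods, as in [LZ] and [BRS, Remark 2.5]. Passing to $L$-values requires the Ichino–Ikeda conjecture and its Fourier–Jacobi analogue [X1]. We neither prove nor use them.
2. Interpolation is proved on the two dense sets above, and not at the crystalline points in the interior of the regions. By density, any function that interpolates the same periods at all classical points equals ours.
3. We do not compare $z$ with the Lemma–Flach class. If the latter has non-zero logarithm, (1.1) follows with $\mathcal C_d\in\mathrm{Frac}\,R_\Pi$.
4. We prove no non-vanishing statement, and we do not treat region (a). ■

### 1.4. An overview

**1.4.1.** To prove Theorem A, we compute the dual exponential of $\kappa$ at an edge point. By Kato's formula, this involves only cohomology with coefficients in $\mathbb C_p$. The geometric Sen theory of Pan [Pa] and Rodríguez Camargo [RC1, RC2] reduces the computation to Lie algebra homology (§4).

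The key identity is proved in §3. The invariant function that defines $\kappa$ is the Bockstein, in the weight direction, of the Kostant cycle that defines the period. No syntomic cohomology or higher Hida theory is needed.

Earlier constructions of $p$-adic $L$-functions for this group treat region (f) [LZ, GR], or the edge of region (d) when one $\mathrm{GL}_2$-factor is Eisenstein [LR].

**1.4.2.** For triple products, [BCPV] reduces the factorisation to a conjectural height formula. We avoid heights. The rank-4 component of $\kappa$ is a combination of special curves. We evaluate it using the modularity of Kudla's series, following the Gross–Kohnen–Zagier argument as in [YZZ], and an arithmetic seesaw of the kind used by Xue [X2] for unitary groups. A root number argument shows that the rank-12 component vanishes. These steps occupy §5, and Theorem B is deduced in §6.

## 2. Hida families and diagonal classes

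### 2.1. Hida families

Let $p$ be odd, and fix $\overline{\mathbb Q}_p\simeq\mathbb C$. The cyclotomic character $\chi_{\rm cyc}$ has Hodge–Tate weight $+1$. We twist the members $\Pi_P$ of $\underline\Pi$ to have trivial central character.

**2.1.1.** We keep the running assumptions of [BRS, §2].

- The family $\underline\Pi$ is Borel-ordinary, and $R_\Pi$ is regular.
- The representations $T_\Pi$ and $T_\sigma$ are residually absolutely irreducible and $p$-distinguished. At $p$ they therefore have full flags $\mathscr F^iT_\Pi$ (of corank $i$) and $F^+T_\sigma$, with free graded pieces.
- The unramified part of each character $\mathrm{gr}^iT_\Pi$ is residually non-trivial.

**2.1.2.** Let $T_1,T_2$ be the two copies of $T_\sigma$. The character $\det T_2/\det T_1$ is residually trivial, so it has a canonical square root $\varsigma$. Put
$$T_\Sigma=\mathrm{Hom}(T_2,T_1)\otimes\varsigma,\qquad T=T_\Pi\otimes T_\Sigma .$$
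At a classical point, $T$ has the sixteen weights $\frac12\pm a_i\pm b_j$, where
$$a_1=\tfrac{k_1+k_2-3}2,\quad a_2=\tfrac{k_1-k_2+1}2,\quad b_1=\tfrac{c_1+c_2-2}2,\quad b_2=\tfrac{c_2-c_1}2 .$$

Let $T_\Sigma^{+}$ consist of the maps that send $F^+T_2$ into $F^+T_1$. Let $T_\Sigma^{++}=\mathrm{Hom}(T_2/F^+T_2,F^+T_1)\otimes\varsigma$. The local condition of region (e) is
$$F^+T=\mathscr F^3T_\Pi\otimes T_\Sigma+\mathscr F^2T_\Pi\otimes T_\Sigma^++\mathscr F^1T_\Pi\otimes T_\Sigma^{++}.$$
It has the rank-one quotient
$$\mathscr G=\mathrm{gr}^2T_\Pi\otimes\mathrm{Hom}(F^+T_2,F^+T_1)\otimes\varsigma ,$$
of weight $\frac12+a_2-b_2$. At an edge point this weight is $0$, and the other fifteen are non-zero. On the diagonal, $T_\Sigma=\mathrm{End}(T_\sigma)$ and $\mathscr G=\mathrm{gr}^2T_\Pi\otimes R_3$.

**2.1.3.** Let $\mathscr G^\circ$ be the unramified part of $\mathscr G$. Perrin-Riou's map sends $H^1(\mathbb Q_p,\mathscr G)$ to the free rank-one module $\mathbf D(\mathscr G^\circ)$, compatibly with base change [KLZ, §8.2]. Composing it with a trivialisation $\eta$ gives $\mathrm{Log}_{d/e}$. The map $\mathrm{Log}_c$ on $H^1(\mathbb Q_p,\mathrm{gr}^2T_\Pi)$ is defined in the same way. We choose the two trivialisations to agree on the diagonal.

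At an edge point, Perrin-Riou's map specialises to $\mathcal E_x\circ\exp^*$. The isomorphism $\mathcal E_x$ is a ratio of Euler factors if $\mathscr G_x$ is unramified, and a Gauss sum times a power of Frobenius otherwise. We set
$$\eta_x=\eta\circ\mathcal E_x\in D_{\rm dR}(\mathscr G_x)^\vee=\mathrm{gr}^0D_{\rm dR}(T_x^\vee).\tag{2.1}$$

### 2.2. Shimura varieties and test data

**2.2.1.** Let $\mathsf W=(M_2(\mathbb Q),\det)$, and let $\mathsf V=\mathsf W\oplus\mathbb Qx_0$ with $x_0$ of norm $1$. Then $\mathrm{SO}(\mathsf V)=\mathrm{PGSp}_4$, and
$$H=\mathrm{SO}(\mathsf W)=(\mathrm{GL}_2\times_{\mathbb G_m}\mathrm{GL}_2)/\mathbb G_m$$
acts on $\mathsf W$ by $y\mapsto h_1yh_2^{-1}$. Put $G=\mathrm{SO}(\mathsf V)\times H$.

The Shimura varieties of $\mathrm{SO}(\mathsf V)$, $H$ and $G$ are denoted by $S$, $Y$ and $X=S\times Y$. They have dimensions $3$, $2$ and $5$. The diagonal map $\iota:Y\to X$ is finite. All levels are neat. We weight each trace map by the volume of the level group, so that traces commute with pull-back.

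**2.2.2.** The group $H$ has an open orbit with trivial stabiliser on the flag variety of $G$. Choose a Borel subgroup $B=\mathbf TU$ over $\mathbb Z_p$ for which $H\times B\to G$ is an open immersion. Let $I$ be the corresponding Iwahori subgroup, and let $G_r$, $H_r$ be the principal congruence subgroups of level $p^r$. Then $I=H_1B(\mathbb Z_p)$.

For a character $\lambda$ of $\mathbf T$ or of $\mathbf T(\mathbb Z_p)$, put
$$f_\lambda(hb)=\lambda(b).$$
For an algebraic character $\chi$, let $V_\chi$ be the space of regular functions on $G$ with $v(gb)=\chi(b)v(g)$. The group $G$ acts on it by left translation.

Let $\Lambda=\mathbb Z_p[[\mathbf T(\mathbb Z_p)]]$. The module of measures
$$\mathbb D=\mathbb Z_p[[I/U(\mathbb Z_p)]]=\mathbb D_S\widehat\otimes\mathbb D_Y$$
defines a sheaf of $\Lambda$-modules on $X$ at level $I$. Integrating $f_\lambda$, for the universal character $\lambda$, gives an $H_1$-invariant map $\mathbf f:\mathbb D\to\Lambda$.

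A classical point $x$ has weight character $\chi\psi$, where $\chi$ is dominant and $\psi$ has finite order. Take $r\geq2$ such that $\psi$ factors modulo $p^r$. Then $f_\psi$ is $G_r$-invariant, and integrating the functions $vf_\psi$ gives a $G_r$-equivariant map
$$\mathbb D\otimes_{\Lambda}k(x)\to V_\chi^\vee\otimes k(x).\tag{2.2}$$

**Definition 2.1.** A *test datum* is a pair of Galois- and Hecke-equivariant maps
$$\Phi_\Pi:T_\Pi^\vee\to H^3_c(S_{\overline{\mathbb Q}},\mathbb D_S)^{\rm ord}(1)\otimes R_\Pi,$$
$$\Phi_\Sigma:T_\Sigma^\vee\to H^2_c(Y_{\overline{\mathbb Q}},\mathbb D_Y)^{\rm ord}(1)\otimes(R_\sigma\widehat\otimes R_\sigma),$$
at some tame level, with the following properties.

- For classical $P$ outside a proper closed subset, $\Phi_\Pi$ specialises into the $\Pi_{P,f}$-isotypic part.
- The classical specialisations of $\Phi_\Sigma$ come from the $\sigma_{Q_1}\boxtimes\sigma_{Q_2}^\vee$-part of the cohomology of a product of modular curves, twisted according to $\varsigma$.

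This amounts to a choice of test vectors away from $p$. For example, one may take tame translates of the paramodular and $\mathrm{GL}_2$ newvectors. We fix a test datum and put $\Phi=\Phi_\Pi\otimes\Phi_\Sigma$. Through (2.2) it specialises to a map
$$\Phi_x:T_x^\vee\to H^5_c(X_{\overline{\mathbb Q}},V_\chi^\vee)(2)\otimes k(x)$$
at level $G_r$.

### 2.3. The diagonal class

This class is constructed in [LZ], and the use of $\mathbf f$ follows [BSV, LRZ]. We need the construction in derived form. Put
$$\mathsf C=R\Gamma_c(X_{\overline{\mathbb Q}},\mathbb D)^{\rm ord}(2)\otimes^{\mathbf L}_\Lambda R_4 .$$
This is a perfect complex, regarded in the derived category of continuous Galois modules. The ordinary part is the derived inverse limit along $U_p$, so it maps to the full complex.

**Lemma 2.2.** *For a suitable $\mathbf d$, there is a Hecke-equivariant morphism $s:T^\vee[-5]\to\mathsf C$ over $R_4[1/\mathbf d]$ that induces $\Phi$.*

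*Proof.* By Hida's control theorem, the fibre of $\mathsf C$ at a classical point computes classical ordinary cohomology. The Hecke eigenvalues of the point are cuspidal and tempered, so they occur only in degree $5$. By Nakayama's lemma and prime avoidance, some Hecke operator $\tau$ over $R_4$ kills $H^i(\mathsf C)$ for all $i\ne5$, and has an eigenvalue $\mathbf d$ that is a non-zero-divisor in $R_4$ and in $R_3$.

A power $\tau^n$ is then zero on the truncation $\mathsf C^{\le4}$. Hence the endomorphism $\tau^n$ of $H^5(\mathsf C)[-5]$ lifts to a map into $\mathsf C^{\le5}$. Two lifts differ by a map into $\mathsf C^{\le4}$. After composing with $\tau^n$ once more, the lift is therefore canonical and commutes with the Hecke operators. Compose it with $\mathbf d^{-2n}\Phi$. ∎

Following $s$ by $\iota^*$, $\mathbf f$ and the trace of $Y$ gives a morphism $T^\vee[-5]\to R_4[1/\mathbf d][-4]$. This is the diagonal class
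$$\kappa\in H^1(\mathbb Q,T)[1/\mathbf d].$$
It is unramified outside a finite set $\mathcal S$.

We enlarge $\mathbf d$ so that it is divisible by $p$ and vanishes on the closed subset of Definition 2.1. We also make it divisible by $\delta(g_0)-1$ for each graded character $\delta$ of $T/F^+T$. Here $g_0$ is an element of inertia whose cyclotomic character generates $1+p\mathbb Z_p$.

**2.3.1.** Let $x$ be minimal. Let $\Psi:N\to H^5_c(X_{\overline{\mathbb Q}},\overline{\mathbb Q}_p(2))$ be a Galois map, at any level, with the Hecke eigenvalues of $x$. It has a unique Hecke-equivariant lift $N[-5]\to R\Gamma_c(X_{\overline{\mathbb Q}},\overline{\mathbb Q}_p(2))$. Restriction to $Y$ and the trace give the Abel–Jacobi class
$$\ell(\Psi)\in H^1(\mathbb Q,N^\vee).$$
The map $\ell$ is $H(\mathbb A_f)$-invariant, and $\kappa_x=\ell(\Phi_x)$.

The function $f_\psi$ is the sum of the $p^{6(r-1)}$ translates, by $H_1/H_r$, of its restriction to $H_rB(\mathbb Z_p)=G_rB(\mathbb Z_p)$. That restriction is a product over the two factors of $G$. Using it in (2.2) gives a pure tensor $\Phi_{P,r}\otimes\Phi_{Q_1,Q_2,r}$, and
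$$\kappa_x=p^{6(r-1)}\,\ell(\Phi_{P,r}\otimes\Phi_{Q_1,Q_2,r}).\tag{2.3}$$

**Lemma 2.3.** *The restriction of $\kappa$ at $p$ lifts uniquely to $H^1(\mathbb Q_p,F^+T)[1/\mathbf d]$.*

*Proof.* The minimal points at which no graded piece of $T$ is crystalline are dense. At such a point, $\kappa_x$ is de Rham because it is an Abel–Jacobi class [NN]. The quotient $T_x/F^+T_x$ has weights $\le0$ and no crystalline subquotient, so its $H^1_g$ vanishes. Thus the image of $\kappa$ in $H^1(\mathbb Q_p,T/F^+T)[1/\mathbf d]$ vanishes at a dense set of points.

By the choice of $\mathbf d$, the complex $R\Gamma(\mathbb Q_p,T/F^+T)[1/\mathbf d]$ is perfect in degrees $1$ and $2$. Hence the image is zero, and the lift is unique. ∎

In particular, $\mathrm{Log}_{d/e}(\kappa)\in R_4[1/\mathbf d]$ is defined.

## 3. Lie algebra homology at the wall

### 3.1. The setup

Let $\mu$ be the Hodge cocharacter of $H$. Let $\mathbf P=\mathbf M\mathbf N\subset G$ and $\mathbf P_H=\mathbf M_H\mathbf N_H\subset H$ be the parabolic subgroups whose nilpotent radicals $\mathfrak n$, $\mathfrak n_H$ have $\mu$-weight $1$. These Lie algebras are abelian, of dimensions $5$ and $2$. The group $\mathbf M_H$ is a torus of rank $2$.

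For a module $\mathcal M$ over $\mathfrak n$ and $\mathbf M_H$, consider the Koszul complex
$$\mathfrak C_k(\mathcal M)=\big(\mathcal M\otimes\wedge^k\mathfrak n\otimes(\det\mathfrak n_H)^{-1}\big)^{\mathbf M_H},$$
with differential $\partial$. Through $\det\mathfrak n_H\subset\wedge^2\mathfrak n$, we regard an $H$-invariant vector as a cycle in $\mathfrak C_2$.

**3.1.1.** Let $\mathcal B=G/B$, and let $\mathcal B^\circ\simeq H$ be its open orbit. For a character $\chi$, let $\mathscr L$ be the line bundle whose global sections are $V_\chi$. Put
$$\mathcal M=\Gamma(\mathcal B^\circ,\mathscr L)=\mathcal O(H)f,\qquad f=f_\chi .$$

There are sixteen $\mathbf P$-orbits $\mathsf O_w$ on $\mathcal B$. Each is an affine bundle over a component $\mathsf F_w\simeq\mathbb P^1$ of the fixed locus of $\mu$. Its fibres are $\mathbf N$-orbits, of dimension $d_w$. Let $\mathcal T_w$ be the relative tangent bundle, and let $h_w(\chi)$ be the $\mu$-weight of $\mathscr L\otimes\det\mathcal T_w\otimes(\det\mathfrak n_H)^{-1}$ along $\mathsf F_w$.

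The functions $h_w$ are $\frac12\pm a_i\pm b_j$. The terms $-a_1,-a_2,a_2,a_1$ contribute $0,1,2,3$ to $d_w$. The terms $-b_1,\pm b_2,b_1$ contribute $0,1,2$. For dominant $\chi$, Kostant's theorem gives
$$H_k(\mathfrak n,V_\chi)=\bigoplus_{d_w=k}W_w,\qquad W_w\simeq\Gamma(\mathsf F_w,\mathscr L\otimes\det\mathcal T_w).$$

**3.1.2.** From now on $\chi$ is the algebraic weight of an edge point, and $w$ is the index with $h_w=\frac12+a_2-b_2$. Thus $d_w=3$ and $h_w(\chi)=0$, while $h_{w'}(\chi)\ne0$ for $w'\ne w$. We drop $w$ from $\mathsf O_w$, $\mathsf F_w$ and $\mathcal T_w$.

Let $\alpha$ be the character that increases $c_1$ by $2$, so that $h_w(\chi+n\alpha)=n$. Over $\mathbb Q_p[t]/t^2$, put
$$\tilde f=f\cdot(1+t\log f_\alpha),\qquad\widetilde{\mathcal M}=\mathcal O(H)[t]\,\tilde f .$$
This is a $(\mathfrak g,H)$-module, since the logarithmic derivatives of $f_\alpha$ lie in $\mathcal O(H)$.

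**Proposition 3.1.** *There are a cycle $v\in\mathfrak C_3(V_\chi)$ in the Kostant component $W_w$, normalised by (3.2) below, and a chain $\tilde b\in\mathfrak C_3(\widetilde{\mathcal M})$ such that*
$$\tilde b\equiv v \pmod t,\qquad \partial\tilde b=\pm\,t\tilde f .$$

The proof is given after two lemmas. Their geometric statements may be checked over $\overline{\mathbb Q}_p$.

### 3.2. Two lemmas

**Lemma 3.2.** *The variety $\mathsf O^\circ=\mathsf O\cap\mathcal B^\circ$ is a single free $\mathbf P_H$-orbit, closed in $\mathcal B^\circ$. Its projection to $\mathsf F$ is identified with $\mathbf P_H\to\mathbf M_H/\mu(\mathbb G_m)$.*

*Proof.* The variety $G/\mathbf P$ is a product of quadrics of dimensions $3$ and $2$. The Schubert variety attached to $w$ is the product of a hyperplane section and a line. It has intersection number one with the diagonal quadric $H/\mathbf P_H$. By Kleiman's theorem, a general translate of its open cell meets $H/\mathbf P_H$. This says that $\mathsf O^\circ$ is non-empty.

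The group $\mathbf P_H$ acts freely on $\mathcal B^\circ\simeq H$, with closed orbits of dimension $4=\dim\mathsf O$. As $\mathsf O^\circ$ is irreducible, it is one orbit.

The stabiliser in $\mathbf P_H$ of a point in the image of $\mathsf O^\circ\to\mathsf F$ is isomorphic to a fibre, which is open in $\mathbb A^3$. It is therefore connected of dimension $3$. It contains $\mathbf N_H\rtimes\mu(\mathbb G_m)$, so the two are equal. ∎

Let $\mathcal E$ be a $\mathbf P$-equivariant bundle on $\mathsf O$ with a single $\mu$-weight along $\mathsf F$. The stabilisers in $\mathbf N$ act trivially on its fibres. Hence $\mathcal E$ is pulled back from $\mathsf F$, and it has a connection along the fibres of $\mathsf O\to\mathsf F$. We use two facts.

- The quotient $\mathcal E\otimes\wedge^\bullet\mathcal T$ of the Koszul complex $\mathcal E\otimes\wedge^\bullet\mathfrak n$ is the relative de Rham complex of $\mathcal E\otimes\det\mathcal T$. Degree $k$ corresponds to forms of degree $3-k$.
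- The vector field of $\mu$ is vertical. By Cartan's formula, $\mu$ acts on the cohomology of this complex over $\mathsf O^\circ$ by the weight of $\mathcal E\otimes\det\mathcal T$.

The next lemma is a variant of the geometric computation of $\mathfrak n$-homology in Beilinson–Bernstein theory.

**Lemma 3.3.** *The space $H_2(\mathfrak C(\mathcal M))$ has dimension at most one.*

*Proof.* Write $\varrho=(\det\mathfrak n_H)^{-1}$ and $\mathfrak s=\mathfrak n\oplus\mathbb Q_p\mu$. Let $\mathscr D$ be the sheaf of differential operators on $\mathscr L$.

*Step 1: the complex $C_\bullet(\mathfrak s,\mathscr L\otimes\varrho)$ is exact away from $\mathsf O$.*

Consider $C_\bullet(\mathfrak s,\mathscr D\otimes\varrho)$, a bounded complex of free right $\mathscr D$-modules. Its fibre at a geometric point $y\in\mathsf O_{w'}$ is $C_\bullet(\mathfrak s,\delta_y\otimes\varrho)$. Here $\delta_y=\mathscr D\otimes_{\mathcal O}k(y)$ is the Verma module induced from the character $\lambda$ of $\mathfrak b_y$ on $\mathscr L_y\otimes\det T_y\mathcal B$.

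After translating by $\mathbf N$, we may assume that $\mu$ fixes $y$. Take a maximal torus of $B_y$ that contains $\mu$, and order weights by $\mathfrak b_y$. Since $\chi$ is dominant, $\lambda+\rho$ is antidominant. All weights of $\delta_y\otimes\wedge^\bullet\mathfrak n$ are at most
$$\lambda_0=\lambda+2\rho(\mathfrak n\cap\mathfrak b_y).$$

Let $\xi$ be the highest weight of a constituent of $H_\bullet(\mathfrak n,\delta_y)$. By the Casselman–Osborne theorem [CO], we have $\xi-\lambda_0=u(\lambda+\rho)-(\lambda+\rho)$ for some $u$ in the Weyl group. Antidominance gives $\xi\ge\lambda_0$, so $\xi=\lambda_0$. Therefore $\mu$ acts on $H_\bullet(\mathfrak n,\delta_y)\otimes\varrho$ by $\lambda_0(\mu)-2=h_{w'}(\chi)$. This is non-zero if $w'\neq w$, and the fibre is then exact.

A bounded complex of flat modules over a noetherian ring is exact if its fibres at all primes are exact. So $C_\bullet(\mathfrak s,\mathscr D\otimes\varrho)$ is exact on $\mathcal B^\circ\smallsetminus\mathsf O^\circ$. Being bounded and free, it is locally contractible there. Tensoring over $\mathscr D$ with $\mathscr L$ proves the claim.

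The subvariety $\mathsf O^\circ$ is smooth of codimension $2$. Put $\mathcal H=H^2_{\mathsf O^\circ}(\mathcal B^\circ,\mathscr L)$. As $\mu$ acts by zero on $\mathbf M_H$-invariants, Step 1 gives
$$H_2(\mathfrak C(\mathcal M))\simeq H_4(\mathfrak C(\mathcal H)).$$

*Step 2: the contribution of $\mathsf O^\circ$.*

The normal bundle $\mathcal N$ of $\mathsf O$ has rank $2$ and weight $-1$. The kernel $\mathfrak n'$ of $\mathfrak n\otimes\mathcal O\to\mathcal T$ has rank $2$ and weight $1$. Filter $\mathcal H$ by the order of pole, and filter $\wedge^\bullet\mathfrak n$ by the number of factors in $\mathfrak n'$.

The graded pieces of $\mathfrak C(\mathcal H)$ are the invariant relative de Rham complexes of
$$\mathscr L\otimes\det\mathcal T\otimes\varrho\otimes\det\mathcal N\otimes\mathrm{Sym}^j\mathcal N\otimes\wedge^i\mathfrak n',\qquad j\ge0,\quad 0\le i\le2,$$
with forms of degree $k$ placed in degree $i+3-k$. This bundle has weight $i-2-j$. Hence only $(i,j)=(2,0)$ contributes to the homology.

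In that case we have a line bundle of weight zero on $\mathbf M_H/\mu(\mathbb G_m)$, which is equivariantly trivial. By Lemma 3.2, its invariant relative de Rham cohomology is that of $\mathbb A^2\times\mathbb G_m$. It is one-dimensional for $k=1$, that is, in degree $4$. ∎

### 3.3. Proof of Proposition 3.1

Restriction to $\mathsf O^\circ$ gives a map of complexes
$$\mathrm{res}:\mathfrak C_\bullet(\mathcal M)\to\big(\Gamma(\mathsf O^\circ,\mathscr L\otimes\wedge^\bullet\mathcal T)\otimes\varrho\big)^{\mathbf M_H},$$
and likewise for $\widetilde{\mathcal M}$.

Let $n_1,n_2$ be a basis of $\mathfrak n_H$. By Lemma 3.2, the vector fields $\mu,n_1,n_2$ form a basis of $\mathcal T$ on $\mathsf O^\circ$. For any character $\chi'$, the section
$$e_{\chi'}=f_{\chi'}\otimes(\mu\wedge n_1\wedge n_2)\otimes(n_1\wedge n_2)^{-1}$$
is $\mathbf P_H$-invariant. Its covariant derivative along $n_i$ is therefore zero. The action of $\mu$ differs from the covariant derivative along $\mu$ by the weight $h_w(\chi')$. Hence
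$$\partial e_{\chi'}=\pm\,h_w(\chi')\,\mathrm{res}(f_{\chi'}).\tag{3.1}$$
After division by $f_{\chi'}$, both sides are affine in $\chi'$. So (3.1) also holds for $\chi'=\chi+t\alpha$.

For $\chi'=\chi$, the section $e_\chi$ is horizontal. Moreover, $\mathrm{res}(f)$ corresponds to $\pm e_\chi\,du/u$, where $u$ is the coordinate on $\mu(\mathbb G_m)$. This form is not exact. By Lemma 3.3, $\mathrm{res}$ is therefore injective on $H_2$.

As a representation of $\mathbf M_H$, the space $W_w\otimes\varrho$ is trivial on $\mu$. On the complementary $\mathrm{SO}_2$, it is the representation of $\mathrm{SO}_3$ of highest weight $a_1-\frac12$, twisted by a character $\pm b_1$. Since $b_1\le a_1-\frac12$, it has exactly one invariant line.

Realise $W_w$ inside $V_\chi\otimes\wedge^3\mathfrak n$ as the $\mathbf M$-span of Kostant's extremal cycle. That cycle does not vanish at the corresponding torus-fixed point of $\mathsf F$. Thus $\mathrm{res}$ is injective on the irreducible module $W_w$. It sends the invariant line to horizontal invariant sections, which are the multiples of $e_\chi$. We normalise the generator $v$ of this line by
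$$\mathrm{res}(v)=e_\chi .\tag{3.2}$$

Put $\tilde v=v\cdot\tilde f/f$. Then $\partial\tilde v=t\beta$ for a cycle $\beta\in\mathfrak C_2(\mathcal M)$. By (3.1) and $h_w(\chi+t\alpha)=t$, we have $\mathrm{res}(\beta)=\pm\mathrm{res}(f)$. Hence $\beta=\pm f+\partial b'$ for some $b'$. The chain $\tilde b=\tilde v-tb'$ has the required properties. ∎

## 4. Wall-crossing: (e) to (d)

Fix an edge point $x$, with residue field $E$ and weight character $\chi\psi$. We work at the levels $G_r$ and $H_r$. Choose smooth projective toroidal compactifications such that $\iota$ extends to a map $\overline Y\to\overline X$.

### 4.1. The period

Let $\mathcal W$ be the subcanonical automorphic bundle attached to $W_w^\vee$. Only $h_w$ vanishes at $\chi$. Faltings' dual BGG decomposition therefore gives
$$\mathrm{gr}^0D_{\rm dR}\big(H^5_c(X_{\overline{\mathbb Q}},V_\chi^\vee)(2)\big)=H^2(\overline X,\mathcal W).$$
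The vector $v$ defines a map from $\iota^*\mathcal W$ to the canonical bundle $\omega_{\overline Y}$. Let
$$\mathrm{Per}:H^2(\overline X,\mathcal W)\to H^2(\overline Y,\omega_{\overline Y})\to\mathbb Q_p$$
be restriction followed by the trace.

The class $\Phi_x(\eta_x)$ is cuspidal. Over $\mathbb C$ it is represented by a harmonic $(0,2)$-form, and $\mathrm{Per}$ is $(2\pi i)^{-2}$ times the volume-weighted integral of its $v$-component over $Y(\mathbb C)$ [Ha]. We define $\phi_x$ to be the cusp form on $G$ given by the $v$-component in the direction of $Y$. For a fixed Haar measure, we then have
$$\mathrm{Per}(\Phi_x(\eta_x))=\int_{H(\mathbb Q)\backslash H(\mathbb A)}\phi_x(h)\,dh.\tag{4.1}$$
At infinity, $\phi_x$ lies in the generic discrete series of $\mathrm{SO}(\mathsf V)$ and in the mixed discrete series of $H$. These are the representations prescribed for region (d) in [LZ, §2.3].

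**Theorem 4.1.** *The image of $\exp^*(\kappa_x)$ in $\mathrm{gr}^0D_{\rm dR}(T_x)$ is the linear form $\pm\mathrm{Per}\circ\Phi_x$.*

The proof occupies §§4.2–4.3.

### 4.2. Geometric Sen theory

We work on the pro-Kummer-étale site of $\overline X_{\mathbb C_p}$, with projection $\nu$ to the analytic site. Let $\mathcal I\subset\widehat{\mathcal O}$ be the ideal of the boundary. Write $\Omega^k$ for the logarithmic $k$-forms, twisted by $\mathbb Q_p(-k)$. Let $(\mathcal O\mathbb C,\overline\nabla)$ be the Hodge–Tate period sheaf with its Higgs field.

Let $D$ be a locally analytic Banach representation of $G_r$, or an increasing union of such. We write $D_{\mathcal I}$ for the completed tensor product of its sheaf with $\mathcal I$.

**4.2.1.** We use the following results, for both $X$ and $Y$.

**(H1)** [DLLZ, LLZ] Locally, $\mathcal O\mathbb C$ is a polynomial algebra over $\widehat{\mathcal O}$, and $\overline\nabla$ is its de Rham differential. Its degree filtration has graded pieces $\widehat{\mathcal O}\otimes\mathrm{Sym}^n\Omega^1$. For an algebraic representation $V$, with filtered bundle $\mathcal V$, there are isomorphisms
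$$V\otimes\mathcal O\mathbb C\simeq\bigoplus_i\mathrm{gr}^i\mathcal V(-i)\otimes\mathcal O\mathbb C,\qquad R\nu_*(V_{\mathcal I}\otimes\mathcal O\mathbb C)\simeq\bigoplus_i\mathrm{gr}^i\mathcal V^{\rm sub}(-i).$$
The first respects tensor products. Under the second, $\overline\nabla$ is the graded map of the Gauss–Manin connection. The resulting description of $H_c^*(X,V)\otimes\mathbb C_p$ is the $\mathrm{gr}^0$ of the de Rham comparison, and it is compatible with traces.

**(H2)** [RC1, Theorems 3.3.2 and 3.3.4] There is a Galois-invariant section $\theta$ of $\mathfrak g\otimes\widehat{\mathcal O}\otimes\Omega^1$, compatible with pull-back, whose action $\theta_D$ is the geometric Sen operator of $D\widehat\otimes\widehat{\mathcal O}$. The Sen operator of a sheaf kills its direct image under $\nu$. We fix signs so that the Sen operator of $\mathcal O\mathbb C$ is $-\overline\nabla$.

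**(H3)** We have $R^i\nu_*\big(C^{\rm la}(G_r,D)_{\mathcal I}\big)=0$ for $i>0$. For trivial $D$, this is the local vanishing in [RC2, §6] from which the compactly supported case of [RC2, Theorem 1.1.8] is deduced. The general case follows from the projection formula for locally analytic vectors [RC1, §2.1].

**4.2.2.** The graded sheaf $D_{\mathcal I}\otimes\mathcal O\mathbb C\otimes\Omega^\bullet$ has two differentials. With $\overline\nabla$ it is a resolution $\mathcal P(D)$ of $D_{\mathcal I}$. With $\theta_D$ it is an $\mathcal O\mathbb C$-linear complex $\mathcal K(D)$. By (H2), the operator $\theta_D-\overline\nabla$ kills the direct image. Hence
$$\nu_*\mathcal P(D)=\nu_*\mathcal K(D)\quad\text{as complexes.}\tag{4.2}$$

**Lemma 4.2.** *There is a Galois-equivariant morphism*
$$\rho_D:R\Gamma(\overline X,D_{\mathcal I})\to R\Gamma(\overline X,\mathcal K(D)),$$
*which is functorial in $D$ and compatible with restriction to $\overline Y$. For algebraic $D$, it is the comparison of (H1).*

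*Proof.* Resolve $D$ by the homogeneous cochains $J^k=C^{\rm la}(G_r^{k+1},D)$. This resolution has a continuous linear contraction. It therefore remains a resolution after applying $\mathcal P$ or $\mathcal K$.

By (H3) and the degree filtration on $\mathcal O\mathbb C$, the terms of $\mathcal P(J^\bullet)$ are $\nu_*$-acyclic. We define $\rho_D$ from the maps
$$R\nu_*D_{\mathcal I}\simeq\nu_*\mathcal P(J^\bullet)=\nu_*\mathcal K(J^\bullet)\longrightarrow R\nu_*\mathcal K(J^\bullet)\simeq R\nu_*\mathcal K(D).$$
This is functorial. It is compatible with $\overline Y$, because cochains of $G_r$ restrict to cochains of $H_r$.

If $D$ is algebraic, the terms of $\mathcal P(D)$ are already acyclic. The map $D\to J^\bullet$ then identifies $\rho_D$ with the equality (4.2). ∎

**4.2.3.** Over the tower above $\overline Y$, the first isomorphism of (H1) is given locally by an element $h\in H(\mathcal O\mathbb C)$. This element is well defined up to right multiplication by $\mathbf M_H$. By (4.2) for algebraic representations and the Kodaira–Spencer isomorphism, $\theta$ identifies the duals of $\iota^*\Omega^1_X$ and $\Omega^1_Y$ with $\mathrm{Ad}(h)\mathfrak n$ and $\mathrm{Ad}(h)\mathfrak n_H$.

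Suppose that a $(\mathfrak g,H)$-module $\mathcal M'$ maps equivariantly to the continuous dual of $D$. A chain $b\in\mathfrak C_k(\mathcal M')$ involves only a finite-dimensional algebraic representation of $H$. So $h\cdot b$ is defined. It is independent of the choice of $h$, because $b$ is $\mathbf M_H$-invariant. Contraction with $h\cdot b$ gives a Galois-equivariant map
$$\langle b\rangle:\mathcal K^k(D)\to\iota_*(\mathcal I\otimes\mathcal O\mathbb C\otimes\Omega_Y^2).$$
The action map $\mathfrak g\otimes\mathcal M'\to\mathcal M'$ is $H$-equivariant. Therefore
$$\langle b\rangle\circ\theta_D=\pm\langle\partial b\rangle.\tag{4.3}$$

### 4.3. Proof of Theorem 4.1

Put $A=E[t]/t^2$. By Hida's theorem, $R_\sigma$ is étale over weight space at $Q_1$. Moving $Q_1$ alone gives an $A$-valued point $\tilde x$ with weight character $\tilde\chi\psi$, where $\tilde\chi=\chi(1+t\log\alpha)$. Write $\widetilde T=T_{\tilde x}$.

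Consider the functions $I\to A$ that transform by $\tilde\chi$ under $B(\mathbb Z_p)$ and are rigid analytic on $H_1$. They form a Banach space containing $\widetilde{\mathcal M}$. Let $\widetilde D$ be its continuous $A$-dual. An open subgroup acts trivially on a lattice modulo $p$, so $\widetilde D$ is locally analytic. Multiplication by $f_\psi$ gives maps
$$\mathbb D\otimes_\Lambda A\to\widetilde D\to V_\chi^\vee\otimes E,$$
whose composite is (2.2). Under the first map, $\mathbf f$ corresponds to $\tilde f$.

The inclusion of compactly supported sections into $\mathcal I$, together with $s$ and Lemma 4.2, gives a morphism
$$\widetilde T^\vee[-5]\to R\Gamma(\overline X,\mathcal K(\widetilde D))(2).$$

By Proposition 3.1 and (4.3), the pair $(\langle\tilde f\rangle,\langle\tilde b\rangle)$ is a map of complexes
$$\mathcal K(\widetilde D)\longrightarrow\iota_*(\mathcal I\otimes\mathcal O\mathbb C\otimes\Omega_Y^2)\otimes\big[A\xrightarrow{\pm t}A\big],$$
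with the target in degrees $2$ and $3$. After twisting by $\mathbb Q_p(2)$, the sheaf on the right has cohomology $R\Gamma(\overline Y,\omega_{\overline Y})\otimes\mathbb C_p$, by (H1). Taking the trace, we obtain an element of
$$H^1\big(G_{\mathbb Q_p},\,[\widetilde T\otimes\mathbb C_p\xrightarrow{\pm t}\widetilde T\otimes\mathbb C_p]\big),$$
where the complex is in degrees $0$ and $1$.

We may use the cohomology of the abstract group $G_{\mathbb Q_p}$ here, since continuous $H^1$ injects into abstract $H^1$. The element is represented by a cocycle $\tilde c$ and a vector $\tilde u\in\widetilde T\otimes\mathbb C_p$ with
$$(g-1)\tilde u=\pm\,t\,\tilde c(g).\tag{4.4}$$

Let $c$ and $u$ be the reductions modulo $t$. We identify them using Lemma 4.2.

- The map $\langle\tilde f\rangle$ is restriction to $\overline Y$, followed by $\tilde f$. Since $\rho$ commutes with restriction and the traces are compatible, $c$ represents the image of $\kappa_x$ in $H^1(\mathbb Q_p,T_x\otimes\mathbb C_p)$.
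- The reduction of $\langle\tilde b\rangle$ is $\langle v\rangle$, which factors through $\mathcal K(V_\chi^\vee)$. Hence the invariant vector $u\in\mathrm{gr}^0D_{\rm dR}(T_x)$ is $\mathrm{Per}\circ\Phi_x$.

The graded piece $\mathscr G_{\tilde x}$ of $\widetilde T$ has Sen weight $t$. The weights of the other pieces are units of $A$. Therefore $\mathscr G_{\tilde x}\otimes\mathbb C_p$ is a direct summand of $\widetilde T\otimes\mathbb C_p$. It is isomorphic to $A\otimes\mathbb C_p$ twisted by $1+t\log\chi_{\rm cyc}$.

It follows that $u$ has a lift $\tilde u_0$ with $(g-1)\tilde u_0=t\log\chi_{\rm cyc}(g)\,\tilde u_0$. Write $\tilde u=\tilde u_0+tu'$. Then (4.4) becomes
$$\pm c(g)=\log\chi_{\rm cyc}(g)\,u+(g-1)u'.$$

By Kato's formula [Ka, Chapter II, §1], the image of $\kappa_x$ in $H^1(\mathbb Q_p,T_x\otimes B_{\rm dR}^+)$ is $\log\chi_{\rm cyc}\cup\exp^*(\kappa_x)$. Cup product with $\log\chi_{\rm cyc}$ is injective on $(T_x\otimes\mathbb C_p)^{G_{\mathbb Q_p}}$. Thus $\exp^*(\kappa_x)$ reduces to $\pm u$. ∎

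*Proof of Theorem A.* The maps $F^+T_x\to T_x$ and $F^+T_x\to\mathscr G_x$ induce isomorphisms on $\mathrm{gr}^0D_{\rm dR}$. By (2.1) and Theorem 4.1,
$$\mathrm{Log}_{d/e}(\kappa)(x)=\eta_x(\exp^*\kappa_x)=\pm\mathrm{Per}(\Phi_x(\eta_x)).$$
Now apply (4.1). Uniqueness follows from the density of the edge points. ∎

From now on we absorb this sign into $\ell$ and $\kappa$, so that $L_p^{(d)}=\mathrm{Log}_{d/e}(\kappa)$.

## 5. Special curves and Fourier–Jacobi periods

Fix a minimal point $x=(P,Q,Q)$. Write $\Pi=\Pi_P$ and $\sigma=\sigma_Q$, with Galois representations $V_\Pi$ and $V_\sigma$ over $\overline{\mathbb Q}_p\simeq\mathbb C$. As $V_\Pi$ is irreducible, $\Pi$ is of general type. We identify $\Pi_f$ with the multiplicity space of $V_\Pi^\vee$ in the $\Pi_f$-part of $H^3_c(S)(1)$.

Let $\omega$ be the central character of $\sigma$, and put $\Sigma_f=\sigma_f\otimes\sigma_f\otimes\omega^{-1}$. Pull-back from the product of modular curves gives a map
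$$\Sigma_f\otimes\mathrm{End}(V_\sigma)\to H^2_c(Y)(1),\tag{5.1}$$
whose image contains the image of $\Phi_{Q,Q,r}$.

The decomposition $\mathrm{End}(V_\sigma)=\mathbb C\oplus\mathrm{ad}^0V_\sigma$ splits $\ell$ into two $H(\mathbb A_f)$-invariant maps
$$\ell_4:\Pi_f\otimes\Sigma_f\to H^1(\mathbb Q,V_\Pi),\qquad\ell_{12}:\Pi_f\otimes\Sigma_f\to H^1(\mathbb Q,V_\Pi\otimes\mathrm{ad}^0V_\sigma).$$

We use three results on the theta correspondence.

**(T1)** For $\varphi\in\mathscr S(\mathsf V(\mathbb A_f)^2)$, Kudla's series $\sum_\beta Z(\beta,\varphi)q^\beta$ is a holomorphic Siegel form of weight $5/2$ with values in $\mathrm{CH}^2(S)_{\mathbb C}$. It is equivariant in $\varphi$ for $\mathrm{Mp}_4(\mathbb A_f)\times\mathrm{SO}(\mathsf V)(\mathbb A_f)$ [Ku, YZZ, BR]. Similarly, by a theorem of Borcherds, the special divisors $Z_Y(n,\varphi)$ on $Y$ form a modular form of weight $2$.

**(T2)** For a prime $q$, exactly one extension of $\Pi_q$ to $\mathrm O(\mathsf V_q)$ has a non-zero theta lift to $\mathrm{Mp}_4$. It is the extension in which $-1$ acts by $\varepsilon(\Pi_q,\frac12)$. The maximal semisimple quotient of its lift is irreducible [GS, GT].

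**(T3)** A representation with generic parameter occurs at most once in the discrete spectrum of $\mathrm{Mp}_4$ [GI].

### 5.1. The arithmetic theta lift

Let $M_{5/2}$ be the space of holomorphic Siegel forms of genus $2$ and weight $5/2$, of all levels.

**Lemma 5.1.** *The space of $\mathrm{SO}(\mathsf V)(\mathbb A_f)$-invariant, $\mathrm{Mp}_4(\mathbb A_f)$-equivariant maps*
$$\vartheta:\Pi_f\otimes\mathscr S(\mathsf V(\mathbb A_f)^2)\to M_{5/2}$$
*has dimension at most one.*

*Proof.* At almost every prime $q$, a form in the image has the Satake parameters of $\Pi_q$. These have absolute value $1$ [We]. An eigenform of weight $5/2$ with non-zero image under a Siegel operator has a parameter of absolute value $q^{5/2-2}$. So the image consists of cusp forms, and it is semisimple.

By (T2), $\vartheta$ then factors through one irreducible representation $\tilde\pi_f$, which does not depend on $\vartheta$. Its parameter is that of $\Pi$, hence generic. By (T3), it occurs at most once among the holomorphic cusp forms of weight $5/2$. ∎

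Let $\vartheta_P$ be a generator of this space. For $\phi\in\Pi_f$, let
$$\mathrm{AJ}_\phi:\mathrm{CH}^2(S)_{\mathbb C}\to H^1(\mathbb Q,V_\Pi)$$
be the Abel–Jacobi map, defined as in §2.3.1. Apply $\mathrm{AJ}_\phi$, and then any linear form, to the series in (T1). The result is a map as in Lemma 5.1. Hence there is a class $\Theta_P\in H^1(\mathbb Q,V_\Pi)$ such that, for all $\phi$ and $\varphi$,
$$\sum_\beta\mathrm{AJ}_\phi(Z(\beta,\varphi))\,q^\beta=\vartheta_P(\phi,\varphi)\cdot\Theta_P.\tag{5.2}$$

### 5.2. The rank-4 component

Let $F=\sum a(\beta)q^\beta\in M_{5/2}$. The series $\sum_na(\mathrm{diag}(1,n))q^n$ is a theta component of the Fourier–Jacobi coefficient of index one. It is therefore a modular form of weight $2$. Its Petersson product with a cusp form $\mathsf g$ is a *Fourier–Jacobi period*, which we denote by $\mathrm{FJ}(F,\mathsf g)$.

For $\varphi\in\mathscr S(\mathsf W(\mathbb A_f))$ and a holomorphic form $\mathsf g$ in $\sigma$, put
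$$Z_Y(\mathsf g,\varphi)=\Big\langle\sum_nZ_Y(n,\varphi)q^n,\ \mathsf g\Big\rangle\in\mathrm{CH}^1(Y)_{\mathbb C}.$$
The special divisors on $Y$ are the graphs of Hecke correspondences. By Eichler's commutation relation, the classes $Z_Y(\mathsf g,\varphi)$ span the part of their linear span that has the Hecke eigenvalues of $\Sigma_f$. The Hecke algebra of level $K$ surjects onto $\mathrm{End}(\sigma_f^K)$. So the cohomology classes of the $Z_Y(\mathsf g,\varphi)$ span the image of $\Sigma_f\otimes\mathrm{id}$ under (5.1).

Given $\phi\in\Pi_f$ and $\varphi$, choose a level $K\subset\mathrm{SO}(\mathsf V)(\mathbb A_f)$ that fixes $\phi$, and such that $K_H=K\cap H(\mathbb A_f)$ fixes $\varphi$. Consider the closed set of pairs $(x_1,x_2)$ with $x_1$ of norm $1$ and $x_2\perp x_1$. On it, define
$$\varphi^\sharp(kx_0,ky)=\frac{\mathrm{vol}(K_H)}{\mathrm{vol}(K)}\,\varphi(y)\qquad(k\in K,\ y\in\mathsf W(\mathbb A_f)),$$
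and set $\varphi^\sharp=0$ when $x_1\notin Kx_0$. Extend $\varphi^\sharp$ to a $K$-invariant Schwartz function on $\mathsf V(\mathbb A_f)^2$.

**Proposition 5.2.** *Suppose that $\xi\in\Sigma_f$ and that $\xi\otimes\mathrm{id}$ maps to the class of $\sum_iZ_Y(\mathsf g_i,\varphi_i)$. Then*
$$\ell_4(\phi\otimes\xi)=\pm\sum_i\mathrm{FJ}\big(\vartheta_P(\phi,\varphi_i^\sharp),\mathsf g_i\big)\cdot\Theta_P ,$$
*with a sign that depends only on conventions.*

*Proof.* By linearity we treat one term. The absolute cycle class of $Z_Y(\mathsf g,\varphi)$ is a Hecke eigenvector. It is therefore the canonical lift of its geometric class. By the projection formula for $j:Y_{K_H}\to S_K$,
$$\ell_4(\phi\otimes\xi)=\pm\frac{\mathrm{vol}(K_H)}{\mathrm{vol}(K)}\,\mathrm{AJ}_\phi\big(j_*Z_Y(\mathsf g,\varphi)\big).$$

Let $n>0$. Choose $y\in\mathsf W$ of norm $n$, with stabiliser $H_y\subset H$. This group is also the stabiliser of $(x_0,y)$ in $\mathrm{SO}(\mathsf V)$. The cycle $Z(\mathrm{diag}(1,n),\varphi^\sharp)$ is a sum of curves indexed by
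$$g\in H_y(\mathbb A_f)\backslash\mathrm{SO}(\mathsf V)(\mathbb A_f)/K,$$
with weights $\varphi^\sharp(g^{-1}x_0,g^{-1}y)$.

A weight vanishes unless $g\in H(\mathbb A_f)K$. The remaining double cosets form the set $H_y(\mathbb A_f)\backslash H(\mathbb A_f)/K_H$, which indexes the divisors in $Z_Y(n,\varphi)$. Hence
$$Z(\mathrm{diag}(1,n),\varphi^\sharp)=\frac{\mathrm{vol}(K_H)}{\mathrm{vol}(K)}\,j_*Z_Y(n,\varphi).$$

On forms of fixed level, the Petersson product with $\mathsf g$ is a finite combination of coefficients with $n>0$. The proposition now follows from (5.2). ∎

Take $\phi=\Phi_{P,r}$, and choose $\xi$ such that $\xi\otimes\mathrm{id}$ maps to $\frac12p^{6(r-1)}\Phi_{Q,Q,r}(\mathrm{tr})$. We define $\mathrm{FJ}(P,Q)$ to be the resulting coefficient of $\Theta_P$ in Proposition 5.2. By (2.3),
$$\tfrac12\mathrm{tr}(\kappa_x)=\mathrm{FJ}(P,Q)\cdot\Theta_P .\tag{5.3}$$
In particular, $\mathrm{FJ}(P,Q)$ is independent of the auxiliary choices whenever $\Theta_P\ne0$.

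### 5.3. The rank-12 component

For an anisotropic vector $y$ of $\mathsf W$, let $\gamma_y\in\mathrm{SO}(\mathsf V)$ be $-1$ on the plane $\langle x_0,y\rangle$ and $+1$ on its orthogonal complement.

**Lemma 5.3.** *Let $y\in\mathrm{GL}_2(\mathbb Q_q)$. Then $\gamma_y$ acts by $\varepsilon(\Pi_q,\frac12)$ on every $H_y$-invariant linear form on $\Pi_q$.*

*Proof.* The involution $\gamma_y$ commutes with $H_y$. So it suffices to treat a non-zero form with eigenvalue $e=\pm1$. Extend $\Pi_q$ to $\mathrm O(\mathsf V_q)$ by letting $-1$ act by $e$.

The form is then invariant under $H_y\times\{1,-\gamma_y\}$, which is the stabiliser of $(x_0,y)$ in $\mathrm O(\mathsf V_q)$. The orbit of this pair is closed in $\mathsf V_q^2$. By Frobenius reciprocity and self-duality, the extension is a quotient of $\mathscr S(\mathsf V_q^2)$. Now (T2) gives $e=\varepsilon(\Pi_q,\frac12)$. ∎

**Proposition 5.4.** *If $\varepsilon(\Pi)=-1$, then $\ell_{12}=0$.*

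*Proof.* Let $\mathrm{fl}$ exchange the two factors $\sigma_f$ of $\Sigma_f$. Let $\gamma_1$ be the element attached to the identity matrix. We compute the effect of $J=\gamma_1\otimes\mathrm{fl}$ on $\ell_{12}$ in two ways.

*Geometrically.* The element $\gamma_1$ acts on $\mathsf W$ by $y\mapsto-\bar y$, where $\bar y$ is the adjugate of $y$. It exchanges the two $\mathrm{GL}_2$-factors. The resulting involution of $Y$ is compatible with Hecke translation by $\gamma_1$ on $S$. Therefore $\ell$ is invariant under the two together.

We have $\mathrm{End}(V_\sigma)=V_\sigma\otimes V_\sigma\otimes\det^{-1}$, and classes of degree one anticommute. So the involution of $Y$ acts on the source of (5.1) by $\mathrm{fl}$ tensored with minus the flip of $V_\sigma\otimes V_\sigma$. The second factor is $-1$ on $\mathrm{ad}^0V_\sigma$. Hence
$$\ell_{12}\circ J=-\ell_{12}.$$

*By root numbers.* We show that every $H(\mathbb A_f)$-invariant linear form $\lambda$ on $\Pi_f\otimes\Sigma_f$ satisfies $\lambda\circ J=\lambda$.

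The Poincaré pairing on $H^1$ and the pairing on $V_\sigma$ are both alternating. Thus the pairing on $\sigma_f$ with multiplier $\omega\circ\det$ is symmetric. Send $u\otimes u'$ to the function $y\mapsto\langle u,yu'\rangle$. This embeds $\Sigma_f$, which is its own smooth dual, into the functions on $\mathrm{GL}_2(\mathbb A_f)$.

The embedding is $H(\mathbb A_f)$-equivariant. Its image consists of even functions, since $\sigma$ has weight $2$. It carries $\mathrm{fl}$ to the substitution $y\mapsto\gamma_1y$.

So $\lambda$ is a function $\lambda(\phi,y)$, even in $y$, with $\lambda(h\phi,hy)=\lambda(\phi,y)$ for all $h\in H(\mathbb A_f)$. For each $y$, the element $\gamma_1\gamma_y$ lies in $H(\mathbb A_f)$. By Lemma 5.3,
$$\lambda(\gamma_1\phi,\gamma_1y)=\lambda(\gamma_y\phi,-y)=\prod_{q<\infty}\varepsilon(\Pi_q,\tfrac12)\cdot\lambda(\phi,y).$$
In weight $(3,3)$ the archimedean root number is $-1$. The product over the finite primes is therefore $+1$.

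The two computations together give $\ell_{12}=0$. ∎

## 6. Factorisation of the $p$-adic $L$-function

*Proof of Theorem B.* Put
$$\kappa_\Pi=\tfrac12\mathrm{tr}(\kappa|_{\rm diag})\in H^1(G_{\mathbb Q,\mathcal S},T_\Pi\otimes R_3)[1/\mathbf d].$$

*Step 1: reduction to $\kappa_\Pi$.* The trace sends $F^+T$ into $\mathscr F^2T_\Pi\otimes R_3$. By Lemma 2.3, $\kappa_\Pi$ satisfies the Greenberg condition at $p$.

At a minimal point of the diagonal, (2.3) and Proposition 5.4 give $\kappa_x=\kappa_\Pi(x)\otimes\mathrm{id}$. The submodule $\mathscr F^2T_\Pi\otimes\mathrm{id}$ of $F^+T$ maps to $\mathscr G$ by the natural projection onto $\mathrm{gr}^2T_\Pi$. The minimal points are dense in the diagonal. Theorem A therefore gives
$$L_p^{(d)}\big|_{\rm diag}=\mathrm{Log}_c(\kappa_\Pi).\tag{6.1}$$

If $\kappa_\Pi=0$, then (1.2) and (1.3) hold with $z=0$, by (6.1) and (5.3). Assume from now on that $\kappa_\Pi\ne0$.

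*Step 2: separation of variables.* The prime $p$ is odd, and the residual representation of $T_\Pi$ has no invariants. So $R\Gamma(G_{\mathbb Q,\mathcal S},T_\Pi)$ is represented by a complex $R_\Pi^m\to R_\Pi^{m'}$ in degrees $1$ and $2$. This description is compatible with base change. We may thus regard classes in $H^1$ as vectors with $m$ coordinates.

Choose a topological basis $(e_i)$ of $R_\sigma$ over the ring of $p$-adic coefficients. For large $n$, write
$$\mathbf d^n\kappa_\Pi=\sum_i\kappa_i\otimes e_i,\qquad\kappa_i\in H^1(G_{\mathbb Q,\mathcal S},T_\Pi)\subset R_\Pi^m .$$

Let $P$ have weight $(3,3)$ and lie outside a suitable proper closed subset. Then the points $Q$ of weight $2$ with $\mathbf d(P,Q,Q)\neq0$ are dense. By (5.3), all the classes $\kappa_\Pi(P,Q)$ are multiples of $\Theta_P$. Hence so are all the $\kappa_i(P)$.

These points $P$ are dense, so $\kappa_i\wedge\kappa_j=0$ for all $i,j$. The regular local ring $R_\Pi$ is factorial. There is therefore a primitive vector $z\in R_\Pi^m$ with $\kappa_i=\lambda_iz$ and $\lambda_i\in R_\Pi$ for all $i$. Some $\lambda_i$ is non-zero, so $z$ is a cocycle. Setting $L_p^{(e)}=\mathbf d^{-n}\sum_i\lambda_i\otimes e_i$, we obtain
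$$\kappa_\Pi=L_p^{(e)}\cdot z.\tag{6.2}$$

*Step 3: conclusion.* By Step 1 and (6.2), the image of $z$ in $H^1(\mathbb Q_p,T_\Pi/\mathscr F^2T_\Pi)$ is torsion. This module is torsion-free, by the last assumption of §2.1.1. Hence $z$ lies in the Greenberg Selmer group.

Equations (6.1) and (6.2) give (1.2). Equations (5.3) and (6.2) give (1.3).

Finally, for $P$ of weight $(3,3)$ outside a proper closed subset, there is a $Q$ of weight $2$ with $L_p^{(e)}(P,Q)\,z(P)\ne0$. By (1.3), we then have $\Theta_P=\Omega_Pz(P)$ for some $\Omega_P\ne0$. Substituting this into (1.3) gives $L_p^{(e)}(P,Q)=\Omega_P\,\mathrm{FJ}(P,Q)$ for every $Q$ of weight $2$. ∎
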